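# Noise-subspace estimation without eigenvalue separation: the consistency threshold and the minimax exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vallet, Loubaton and Mestre estimate quadratic forms of the noise-subspace projector in the information-plus-noise model, assuming that the signal and noise eigenvalue clusters separate. We remove this assumption. Consistent estimation is possible if and only if the lower bound $\gamma_N$ on the signal eigenvalues satisfies $\gamma_N\log^2N\to\infty$. For fixed $\gamma$ we determine the minimax exponent, including when the number of sources is proportional to the dimension.

## 1. The problem and previous results

We observe the $M\times N$ matrix
$$Y=B+W,\qquad M/N\to c\in(0,\infty).$$
The matrix $B$ is deterministic, of rank $K$. The entries of $W$ are independent $\mathcal{CN}(0,s)$, with $s=\sigma^2/N$ and $\sigma$ known. Let $\Pi_B$ be the orthogonal projector onto $\ker BB^*$. Given a unit vector $b$, we want to estimate
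$$\eta(B)=b^*\Pi_Bb .$$

The main theorem of Vallet, Loubaton and Mestre [1, Theorem 5] gives an almost surely consistent estimator for $c<1$ and bounded $\|B\|$. It requires a *separation condition*: the noise cluster in the asymptotic spectrum of $YY^*$ must stay apart from the signal clusters. Under the same condition, [2] proves uniform consistency over steering vectors and [3] proves a central limit theorem.

Separation forces the smallest nonzero eigenvalue of $BB^*$ to stay away from zero. For fixed $K$, it holds exactly when the lower limit of that eigenvalue exceeds
$$\tau=\sigma^2\sqrt c .$$
Both facts are in [3].

In the different model of i.i.d. samples, moment methods avoid separation when estimating population eigenvalues [4, 5]. Hong, Li and Pan [6, Theorem 2.3] extend this to the spectral measure of a vector. Their theorem implies consistency in probability for spectral projections with a fixed population gap in that model, but gives no rate. I know of no earlier rates or matching lower bounds for $\eta(B)$ without separation.

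## 2. Results

Let $\mathcal B_N(\gamma,L)$ be the set of $B$ such that all nonzero eigenvalues of $BB^*$ lie in $[\gamma,L]$. The rank is unrestricted. For a class $\mathcal B$ put
$$R_N(\mathcal B)=\inf_{\hat\eta}\sup_{B\in\mathcal B}\mathbb E|\hat\eta(Y)-\eta(B)|.$$
Let $v(\vartheta)=M^{-1/2}(e^{ik\vartheta})_{0\le k<M}$ be the steering vector of a uniform linear array.

**Theorem 1 (consistency threshold).**

(a) There is an explicit estimator $\hat\Pi(Y)$, which uses no knowledge of the rank or spectrum of $B$, with the following property. Let $L$ be fixed, $0<\gamma_N\le L$ and $B=B_N\in\mathcal B_N(\gamma_N,L)$. There are $C,\delta>0$ such that, for any deterministic unit vectors $b_N,b_N'$, almost surely for large $N$,
$$|b_N^*(\hat\Pi-\Pi_B)b'_N|+\sup_\vartheta|v(\vartheta)^*(\hat\Pi-\Pi_B)v(\vartheta)|\le CN^{-1/10}+\frac{CN^{-\delta\gamma_N}}{\sqrt{\gamma_N}\,\log N}.$$

(b) $R_N(\mathcal B_N(\gamma_N,L))\to0$ if and only if $\gamma_N\log^2N\to\infty$.

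Part (a) gives consistency in every case covered by [1, 2], and also at every fixed positive signal strength.

To describe the optimal rate, let $\nu_B=N^{-1}\sum_{k\le K}\delta_{\lambda_k}$, summed over the nonzero eigenvalues of $BB^*$. Fix a measure $\nu$ on $[\gamma,L]$ of mass $\kappa<\min(c,1)$. We allow $\nu=0$. For $w\ne0$ define
$$A=\int\frac{\lambda\,d\nu(\lambda)}{|\lambda-w|^2},\quad S=\int\frac{|w|\,d\nu(\lambda)}{|\lambda-w|^2},\quad U=\frac{c-\kappa}{|w|}+S,\quad V=\frac{1-\kappa}{|w|}+S,$$
$$\rho(w)=\sigma^2\big(A+\sqrt{UV}\big),\qquad \rho(0)=\infty .$$
Put
$$\Omega=\{\rho>1\},\qquad x_0=\min\{x>0:\rho(x)\le1\},\qquad \Omega_0=\Omega\cap\{|w|<x_0\}.$$
Lemma 3 shows that $\Omega_0$ is a Jordan domain. Let $\psi$ be its conformal map onto the unit disc $\mathbb D$, with $\psi(0)=0$ and $\psi'(0)>0$. Write $d_{BL}(\mu,\nu)$ for the supremum of $|\int f\,d(\mu-\nu)|$ over 1-Lipschitz $f$ with $|f|\le1$.

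**Theorem 2 (minimax exponent).** Fix $0<\gamma<L$ and $\nu$ as above, with $L\ge x_0$. Let $\varepsilon_N\to0$ and $N\varepsilon_N/\log N\to\infty$. For the class
$$\mathcal B_N^\nu=\{B\in\mathcal B_N(\gamma,L):d_{BL}(\nu_B,\nu)\le\varepsilon_N\}$$
we have $R_N(\mathcal B_N^\nu)=N^{-\alpha+o(1)}$, where
$$\alpha=\begin{cases}\dfrac2\pi\arctan\sqrt{\psi(\gamma)},&\gamma<x_0,\\[2mm] 1/2,&\gamma\ge x_0.\end{cases}$$

For $\nu=0$ we have $\rho(w)=\tau/|w|$, so $x_0=\tau$ and $\psi(w)=w/\tau$. Thus, for $L\ge\tau$ and rank at most $K_N$ with $\log N\ll K_N\ll N$,
$$\boxed{\ \alpha=\frac2\pi\arctan\sqrt{\min\Big(1,\frac{\gamma}{\sigma^2\sqrt c}\Big)}\ }$$
For example, at one third of the separation threshold the optimal rate is $N^{-1/3+o(1)}$.

The next theorem shows that the scale $\log N$ for the rank cannot be lowered.

**Theorem 3 (few sources).** Fix $0<\gamma<L$. For $1\le K\le\log N$ and large $N$, the minimax risk over matrices in $\mathcal B_N(\gamma,L)$ of rank at most $K$ lies between $C^{-1}N^{-1/2}$ and $C^KN^{-1/2}$.

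**Methods and credit.** The upper bounds combine polynomial approximation with unbiased Hermite estimators, an idea used in [7, 8] and, for matrices, in [9]. Theorem 3 uses the denoised method of moments [10]. Complex-analytic extremal problems determine minimax exponents in [11] as well. The main new step is Proposition 4. It shows that an invariant test responds to the spectral measure of $b$ only through a holomorphic function on $\Omega$ of size $O(\sqrt N)$.

Throughout, $N$ is large and constants do not depend on $N$.

## 3. Gaussian tools

On $\mathbb C^M\oplus\mathbb C^N$, with block projectors $I_1,I_2$, put
$$H=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\qquad G=\begin{pmatrix}0&G_{12}\\G_{21}&0\end{pmatrix}.$$
All entries of $G_{12}$ and $G_{21}$ are independent $\mathcal{CN}(0,s)$, so $G$ is not Hermitian. We regard $b$ as a vector in the first block. For random vectors write $\|\xi\|_2^2=\mathbb E\|\xi\|^2$. For random matrices use the same notation with the Hilbert–Schmidt norm.

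Let $\varphi(Y)$ be bounded or polynomial. For block off-diagonal $X$ define the entire function
$$\Phi(X)=(\pi s)^{-MN}\int\varphi(Y)\,e^{-\operatorname{Tr}[(Y-X_{12})(Y^*-X_{21})]/s}\,dY .$$
It is the unique entire function with $\Phi(H)=\mathbb E\varphi(B+W)$ for all $B$. Let $\Phi_j$ be the homogeneous part of degree $j$ of $G\mapsto\Phi(H+G)$. The Segal–Bargmann isometry [12] states that
$$\sum_{j\ge0}\|\Phi_j\|_2^2=\mathbb E|\varphi(B+W)|^2. \tag{1}$$
Indeed, the transform sends the complex Hermite polynomials in $W$ to the monomials in $G$, and these orthogonal systems have equal norms.

For holomorphic polynomials in the entries of $G$, Gaussian integration by parts shows that multiplication by $G_{kl}$ has adjoint $s\partial_{kl}$. By Euler's identity, a homogeneous $f$ of degree $j$ therefore satisfies
$$s\sum_{k,l}\|\partial_{kl}f\|_2^2=j\|f\|_2^2. \tag{2}$$

**Lemma 1.** Let $G'$ have independent $\mathcal{CN}(0,s)$ entries in a fixed set of positions and zeros elsewhere. Let $\xi$ be a vector of homogeneous holomorphic polynomials of degree $j$ in these entries. For any deterministic matrix $T$,
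$$\Big|\,\|TG'\xi\|_2^2-\mathbb E\big[\xi^*\,\mathbb E(G'^*T^*TG')\,\xi\big]\Big|\le sj\|T\|^2\|\xi\|_2^2 .$$

*Proof.* Put $\Theta=T^*T$, and set $\partial_{kl}=0$ at the zero positions. For nonzero positions, two integrations by parts give
$$\mathbb E\,\overline{G'_{kl}\xi_l}\,G'_{mn}\xi_n=s\delta_{km}\delta_{ln}\mathbb E|\xi_l|^2+s^2\,\mathbb E\,\overline{\partial_{mn}\xi_l}\,\partial_{kl}\xi_n .$$
Multiply by $\Theta_{km}$ and sum. The first terms give the main term. By Cauchy–Schwarz, the remainder is at most $s^2\|\Theta\|\sum_{k,l,n}\|\partial_{kl}\xi_n\|_2^2$ in modulus. Now apply (2). ∎

For the full matrix $G$ we have $\mathbb E\,G^*\Theta G=s\operatorname{Tr}(\Theta I_2)I_1+s\operatorname{Tr}(\Theta I_1)I_2$. Suppose that the blocks of a matrix $T$ satisfy
$$\|T_{11}\|_{HS}^2=NU,\qquad\|T_{22}\|_{HS}^2=NV,\qquad\|T_{12}\|_{HS}^2=\|T_{21}\|_{HS}^2=NA$$
for some numbers $U,V,A$. With $D=\sqrt V I_1+\sqrt U I_2$, it follows that
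$$\mathbb E\,G^*T^*DTG=\sigma^2(A+\sqrt{UV})\,D. \tag{3}$$
For the resolvent $T=(z-H)^{-1}=(z+H)(z^2-H^2)^{-1}$, the factor in (3) is $\rho_B(z^2)$. Here $\rho_B$ denotes $\rho$ with $(c,\nu)$ replaced by $(M/N,\nu_B)$.

For a polynomial $p$ define, entrywise,
$$\hat p(Y)=e^{-s\Delta}\,p(YY^*),\qquad\Delta=\sum_{k,l}\frac{\partial^2}{\partial Y_{kl}\,\partial\overline{Y}_{kl}} .$$
The exponential series terminates, and $\mathbb E\hat p(Y)=p(BB^*)$.

**Lemma 2.** Fix $\rho_*<1$ and a cycle $\Gamma$ that avoids $[-\sqrt L,\sqrt L]$ and winds once around it. Suppose that $\|B\|^2\le L$, that $\rho_B(z^2)\le\rho_*$ on $\Gamma$, and that $\deg p\le\sqrt N$. Then for unit vectors $b,b'\in\mathbb C^M$,
$$\big\|b^*(\hat p(Y)-p(BB^*))b'\big\|_2\le CN^{-1/2}\max_{z\in\Gamma}|p(z^2)|,$$
where $C$ does not depend on $B,p,b,b'$.

*Proof.* The transform of $b^*\hat p(Y)b'$ is $\Phi(X)=b^*p(X^2)b'$. With $R=(z-H)^{-1}$, the resolvent expansion gives
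$$\Phi_j=\frac1{2\pi i}\oint_\Gamma p(z^2)\,b^*R(GR)^jb'\,dz,$$
and $\Phi_j=0$ for $j>2\sqrt N$.

Put $\xi_j=R(GR)^jb'$, and take $D$ from (3). On $\Gamma$, the norms of $R$, $D$ and $D^{-1}$ are uniformly bounded. Lemma 1 and (3) give
$$\|D^{1/2}\xi_j\|_2^2\le(\rho_*+Cj/N)\|D^{1/2}\xi_{j-1}\|_2^2 .$$
Hence $\|\xi_j\|_2^2\le C(\frac{1+\rho_*}2)^j$ for $j\le2\sqrt N$. Lemma 1 with $T=b^*R$ gives
$$\|b^*\xi_j\|_2^2\le sj\|R\|^2\|\xi_{j-1}\|_2^2.$$
By (1), the variance equals $\sum_{j\ge1}\|\Phi_j\|_2^2$. Apply Minkowski's inequality to each contour integral and sum over $j$. ∎

A sufficiently large circle $|z|=r_0$, depending only on $\sigma,c,L$, satisfies the hypothesis with $\rho_*=1/2$ for every $B$ with $\|B\|^2\le L$.

## 4. Upper bounds

### 4.1 Theorem 1(a) and sufficiency in 1(b)

First suppose that $L$ is known. Put
$$p(x)=\Big(1-\frac xL\Big)^d\,\frac{\sin((2d+1)t)}{(2d+1)\sin t},\qquad x=L\sin^2t .$$
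The second factor equals $(2d+1)^{-1}\big(1+2\sum_{k=1}^dT_k(1-2x/L)\big)$, where $T_k$ is the Chebyshev polynomial. So $\deg p=2d$, $p(0)=1$, and $|p(w)|\le C_1^d$ for $|w|=r_0^2$. The bias satisfies
$$\|p(BB^*)-\Pi_B\|\le\frac{e^{-d\gamma_N/L}}{2d+1}\sqrt{\frac L{\gamma_N}}. \tag{4}$$

Take $d=\lfloor\delta_L\log N\rfloor$, with $\delta_L>0$ so small that $(49C_1)^d\le N^{1/10}$. The variable $b^*(\hat p(Y)-p(BB^*))b'$ is a Gaussian polynomial of degree at most $4d$. By Gaussian hypercontractivity, its $L^8$ norm is at most $2\cdot7^{2d}$ times its $L^2$ norm. By Lemma 2 it is therefore $O(N^{-2/5})$. Together with (4), this proves sufficiency in (b).

By Markov's inequality, the modulus of this variable exceeds $N^{-1/10}$ with probability $O(N^{-12/5})$. For $b=b'=v(\vartheta)$ it is a trigonometric polynomial of degree less than $M$. By Bernstein's inequality, its supremum is at most twice its maximum on $7M$ equally spaced points. A union bound and the Borel–Cantelli lemma prove (a) for known $L$.

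For unknown $L$, use the same estimator with
$$\hat L=\big\lceil(\|Y\|+\sigma(2+\sqrt c))^2\big\rceil .$$
Almost surely, $\|W\|\le\sigma(2+\sqrt c)$ for large $N$. Then $\hat L\ge\|B\|^2$, and $\hat L$ lies in a fixed finite set of integers. Apply the bound just proved to each integer $L'$ in that set, along those $N$ for which $\|B_N\|^2\le L'$. ∎

### 4.2 The upper bound in Theorem 3

Let $\mu$ be the spectral measure of $BB^*$ at $b$, so that $\eta(B)=\mu(\{0\})$. Lemma 2 with $p(x)=x^j$ gives estimates $\hat m_j$ of its moments, with expected error at most $Cr_0^{2j}N^{-1/2}$.

Choose $\hat\mu$ to minimize $\max_{j\le2K}|\int x^jd\hat\mu-\hat m_j|$ among probability measures on $\{0\}\cup[\gamma,L]$ supported on $0$ and at most $K$ other points. Let $q(x)=\prod(1-x/\lambda)$, the product being over the nonzero atoms of $\mu$ and $\hat\mu$. Then
$$|\hat\mu(\{0\})-\mu(\{0\})|=\Big|\int q\,d(\hat\mu-\mu)\Big|\le2(1+1/\gamma)^{2K}\max_{j\le2K}\Big|\hat m_j-\int x^jd\mu\Big| .$$
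Taking expectations gives the bound $C^KN^{-1/2}$. ∎

### 4.3 The geometry of $\Omega$

By Fatou's lemma $\rho$ is lower semicontinuous, so $\Omega$ is open. Also, $\rho$ is continuous off $\{0\}\cup\operatorname{supp}\nu$, tends to $\infty$ at $0$, and tends to $0$ at $\infty$.

**Lemma 3.** The set $\Omega_0$ is a Jordan domain, symmetric about the real axis. The set $\mathcal K=\{\rho\ge1\}\cup[0,L]$ is compact and has connected complement. The closure of $\mathcal K\setminus\overline{\Omega_0}$ meets $\overline{\Omega_0}$ at most in $x_0$, and $x_0$ is not interior to $\mathcal K$.

*Proof.* For $\nu=0$, $\Omega$ is a disc and the claims are clear. Suppose $\nu\ne0$. Then $\rho(re^{i\vartheta})$ is even in $\vartheta$ and strictly decreasing on $[0,\pi]$.

Next, $\rho(-t)$ is strictly decreasing for $t>0$. To see this, put $q=2\int\lambda t(\lambda+t)^{-3}d\nu$, so that $q\le2S\le2\min(U,V)$. Differentiating in $t$ gives $tA'=-q$, $tU'=q-U$ and $tV'=q-V$. Hence
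$$t\frac d{dt}\rho(-t)=\sigma^2\,\frac{q(\sqrt U-\sqrt V)^2-2UV}{2\sqrt{UV}}<0 .$$

Let $t_0$ solve $\rho(-t_0)=1$. Then $t_0<x_0$ and $\{|w|<t_0\}\subset\Omega$. For $t_0<r<x_0$, there is a unique $\vartheta(r)\in(0,\pi)$ with $\rho(re^{i\vartheta(r)})=1$. Set $\vartheta(t_0)=\pi$ and $\vartheta(x_0)=0$. Strict monotonicity in the angle, and continuity of $\rho$ off $[0,\infty)$, make $\vartheta(r)$ continuous on $[t_0,x_0]$.

The two arcs $re^{\pm i\vartheta(r)}$ thus form a Jordan curve bounding $\Omega_0$. Moreover,
$$\mathcal K\cap\{|w|\le x_0\}=\overline{\Omega_0},\qquad \mathcal K\cap\{|w|=x_0\}=\{x_0\}.$$
This proves the assertions about $x_0$. The set $\mathcal K$ is compact because $\rho$ is continuous off $[0,L]$ and vanishes at infinity. Finally, any point outside $\mathcal K$ can be moved along its circle to the negative axis, and then to $-\infty$, without meeting $\mathcal K$. ∎

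By Carathéodory's theorem, $\psi$ extends to a homeomorphism of the closures. By symmetry, it maps $[0,x_0]$ increasingly onto $[0,1]$.

Both bounds in Theorem 2 use the map
$$u_a(\zeta)=\frac{a+\tanh^2(\zeta/2)}{1+a\tanh^2(\zeta/2)},\qquad|\operatorname{Im}\zeta|<\frac\pi2,\quad0\le a<1. \tag{5}$$
It is even, maps the strip onto $\mathbb D$, and maps $\mathbb R$ onto $[a,1)$. Its zeros are $\pm i\zeta_a$, where $\zeta_a=2\arctan\sqrt a$.

### 4.4 The upper bound in Theorem 2

Fix $r\in(0,1)$ and a large constant $\omega$. Put $a=r\psi(\min(\gamma,x_0))$. Since cosine is even, the formula $F(u_a(\zeta))=\cos\omega\zeta$ defines a holomorphic function $F$ on $\mathbb D$. It satisfies
$$|F|\le1\text{ on }[a,1),\qquad|F|\le\cosh(\pi\omega/2)\text{ on }\mathbb D,\qquad F(0)=\cosh\omega\zeta_a .$$

Define $f=F(r\psi)$ on $\overline{\Omega_0}$, and $f=F(r)$ on the rest of $\mathcal K$. By Lemma 3, $f$ is continuous on $\mathcal K$ and holomorphic in its interior, and $\mathbb C\setminus\mathcal K$ is connected. Mergelyan's theorem gives a polynomial $q$ with $|q-f|<1$ on $\mathcal K$. Thus
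$$|q|\le2\text{ on }[\gamma,L],\qquad|q|<2e^{\pi\omega/2}\text{ on }\mathcal K,\qquad|q(0)|\ge\cosh\omega\zeta_a-1 .$$

Choose a cycle $\Gamma$ that avoids $\{z:z^2\in\mathcal K\}$, winds once around each of its points, and lies so close to it that $|q(z^2)|\le2e^{\pi\omega/2}$ on $\Gamma$. On $\Gamma$ we have $\max\rho(z^2)<1$, and $\rho_B(z^2)\to\rho(z^2)$ uniformly in $z$ and in $B\in\mathcal B_N^\nu$. So Lemma 2 applies.

Take $p=(q/q(0))^n$ with $n=\lfloor\log N/(\pi\omega)\rfloor$. Since $e^{\pi\omega n/2}\le\sqrt N$, both the bias and the standard deviation of $b^*\hat p(Y)b$ are $O((2/|q(0)|)^n)$. Therefore
$$\liminf_{N}\frac{-\log R_N(\mathcal B^\nu_N)}{\log N}\ge\frac1{\pi\omega}\log\frac{\cosh\omega\zeta_a-1}2 .$$
Let $\omega\to\infty$ and then $r\to1$. The right side tends to $\alpha$. ∎

## 5. Lower bounds

### 5.1 The bound $N^{-1/2}$

The classes in Theorems 2 and 3 contain a matrix $B$ for which $b=(e_0+e_1)/\sqrt2$, where $e_0$ and $e_1$ are unit eigenvectors of $BB^*$ with zero and positive eigenvalue respectively. Rotate $B$ in the plane of $e_0,e_1$ through the angle $t=\epsilon N^{-1/2}$, obtaining $B'$.

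Then $|\eta(B)-\eta(B')|=\frac12\sin2t$, while the Kullback–Leibler divergence is $\|B-B'\|_{HS}^2/s\le L\epsilon^2/\sigma^2$. For small fixed $\epsilon$, Le Cam's two-point inequality gives $R_N\ge C^{-1}N^{-1/2}$. This completes Theorem 3 and the case $\gamma\ge x_0$ of Theorem 2.

### 5.2 Invariant tests

Call $\varphi:\mathbb C^{M\times N}\to[0,1]$ an *invariant test* if $\varphi(Q_1YQ_2^*)=\varphi(Y)$ for all unitaries $Q_1,Q_2$ with $Q_1b=b$. Let $\Phi$ be its transform. Let $P(X)$ be the gradient of $\Phi$, that is, the block off-diagonal matrix with $d\Phi(X)[X']=\operatorname{Tr}(P(X)X')$. Put $Z(X)=[X,P(X)]$, which is block diagonal.

By uniqueness of the entire extension, $\Phi$ is invariant under conjugation by $\operatorname{diag}(Q_1,Q_2)$. Differentiating and using complex linearity gives $\operatorname{Tr}(\Xi Z(X))=0$ for every block-diagonal $\Xi$ with $\Xi b=0$ and $b^*\Xi=0$. Hence, for all block off-diagonal $X$,
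$$(I-bb^*)Z(X)(I-bb^*)=0. \tag{6}$$

We use the following theorem of Allan [13].

> A holomorphic function from a plane domain to a unital Banach algebra that is left invertible at every point has a holomorphic left inverse.

In particular, this applies on each component of an open set to a holomorphic family of bounded-below operators between separable infinite-dimensional Hilbert spaces.

**Proposition 4.** Let $\mathcal C\subset\Omega$ be compact. For each $N$ in an infinite set, let $\varphi$ be an invariant test and let $B$ be a matrix such that:

- $\|B\|^2\le L$, $\|B^*b\|^2\ge L/2$ and $d_{BL}(\nu_B,\nu)\to0$;
- $b=\sum_k\beta_ke_k$ with $o(N)$ terms, where $\beta_k>0$ and the $e_k$ are orthonormal eigenvectors of $BB^*$ with eigenvalues $\lambda_k$.

Then there are functions $F_N$, holomorphic near $\mathcal C$, with $\max_{\mathcal C}|F_N|=O(\sqrt N)$ and
$$b^*Z(H)e_k=\beta_kF_N(\lambda_k)+O(N^{-2}),$$
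uniformly over all $k$ with $\lambda_k\in\mathcal C$.

*Proof.* Let $\mathcal V$ be the span of all $e_k$ and $He_k$. It is invariant under $H,I_1,I_2$ and has dimension $o(N)$. Let $E$ project onto $\mathcal V^\perp$, and put
$$\tilde b=Hb/\|Hb\|,\qquad E_0=bb^*+\tilde b\tilde b^*,\qquad G'=EG(E+E_0).$$
In suitable orthonormal bases of the two blocks, $G'$ is $G$ with some entries set to zero. So Lemma 1 applies to it.

By lower semicontinuity, we can choose $\theta\in(0,1)$ and a bounded open set $\mathcal O=-\mathcal O$ containing $\{z:z^2\in\mathcal C\}$, such that $\theta^2\rho(z^2)>1$ on $\overline{\mathcal O}$.

Put $J=\lfloor\sqrt N\rfloor$ and define
$$\mathcal A_N(z)\xi=(H-z)E\xi+\theta G'\xi .$$
This operator acts on holomorphic polynomials in $G'$ of degree at most $J$ with values in $\operatorname{Ran}(E+E_0)$. Its values are polynomials of degree at most $J+1$. Both spaces carry the norm $\|\cdot\|_2$. By Lemma 1, $\mathcal A_N(z)$ is bounded uniformly in $N$ and $z\in\mathcal O$.

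**Step 1: $\mathcal A_N(z)$ is uniformly bounded below.** Fix $z\in\overline{\mathcal O}$. If $z\neq0$, put
$$T=(z+H)\big(|z^2-H^2|^2+\epsilon\big)^{-1/2}E .$$
Since $\dim\mathcal V=o(N)$, the squared Hilbert–Schmidt norms of the blocks of $T$, divided by $N$, converge to numbers $U_\epsilon,V_\epsilon,A_\epsilon$. By monotone convergence, these increase to the values of $U,V,A$ at $z^2$ as $\epsilon\downarrow0$. Those values may be infinite.

Fix $\epsilon>0$ so that $\rho_\epsilon=\sigma^2(A_\epsilon+\sqrt{U_\epsilon V_\epsilon})>\theta^{-2}$, and put $D=\sqrt{V_\epsilon}I_1+\sqrt{U_\epsilon}I_2$. As in (3),
$$\mathbb E\,G'^*T^*DTG'=\rho_\epsilon D+o(1)\quad\text{on }\operatorname{Ran}(E+E_0).$$

If $z=0$, take $D=I$ and $T=t\,\mathbf 1_{\{0\}}(H)E$, with $t$ a large constant. The same expectation is then at least $t^2\sigma^2(\min(c,1)-\kappa-o(1))$.

In both cases, $T(H-z)E$ is a block-diagonal contraction. It is therefore a contraction for the norm $\|\xi\|_D=\|D^{1/2}\xi\|_2$. By Lemma 1 there is a constant $\Lambda>1$ such that, for large $N$,
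$$\|\theta TG'\xi_j\|_D\ge\Lambda\|\xi_j\|_D$$
for every homogeneous $\xi_j$ of degree $j\le J$ in the domain.

Write $f=\mathcal A_N(z)\xi$ in homogeneous parts, with $\xi_{J+1}=0$. For $0\le j\le J$,
$$f_{j+1}=(H-z)E\xi_{j+1}+\theta G'\xi_j .$$
Applying $T$ gives
$$\Lambda\|\xi_j\|_D\le\|\xi_{j+1}\|_D+\|Tf_{j+1}\|_D .$$
Taking $\ell^2$ norms in $j$ gives $(\Lambda-1)\|\xi\|_D\le C\|f\|_2$. Since $\mathcal A_N$ is 1-Lipschitz in $z$, compactness makes this lower bound uniform over $z\in\overline{\mathcal O}$ and $N\ge N_0$.

**Step 2: a uniform holomorphic left inverse.** Apply Allan's theorem to the single family $\bigoplus_{N\ge N_0}\mathcal A_N(z)$, and compress its left inverse to each summand. This gives holomorphic operators $\mathcal L_N(z)$ with
$$\mathcal L_N(z)\mathcal A_N(z)=I .$$
They are bounded on compact subsets of $\mathcal O$, uniformly in $N$.

**Step 3: an equation for the gradient.** Let $y\in\mathcal V$ satisfy $\|y\|\le1$ and $Hy=zy$, with $z^2\in\mathcal C$. Evaluate $P$ and $Z$ at $X=H+\theta G'$, and put $\xi=(E+E_0)Py$. By the definition of $Z$,
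$$EZy=(H-z)E\xi+\theta G'\xi-\theta EPG'y .$$
By (6), $EZy=(b^*y)EZb$. Also,
$$G'y=G'E_0y=(b^*y)\,G'\big(b+z\tilde b/\|Hb\|\big).$$
Therefore
$$(H-z)E\xi+\theta G'\xi=(b^*y)\,h(z),\qquad h(z)=EZb+\theta EPG'\Big(b+\frac{z\tilde b}{\|Hb\|}\Big). \tag{7}$$
The function $h$ is affine in $z$ and does not otherwise depend on $y$.

Let $P_j$ be the part of degree $j$ of $P(H+G')$. Monomials are orthogonal, so setting variables to zero cannot increase the $L^2$ norm. By (1), (2) and $|\varphi|\le1$,
$$\|P_j\|_2^2\le(j+1)/s .$$
For $j\le J$, Lemma 1 bounds $\|G'P_jb\|_2$ by $C\|P_j\|_2$. Applied to the transpose of $G'$ and each row of $P_j$, it gives the same bound for $\|P_jG'b\|_2$ and $\|P_jG'\tilde b\|_2$. Hence, on $\mathcal O$,
$$\|h_j(z)\|_2\le C\theta^j\sqrt{(j+1)N},\qquad\|h_{\le J}(z)\|_2\le C\sqrt N .$$

Truncating (7) at degree $J$ gives
$$\mathcal A_N(z)\xi_{\le J}=(b^*y)h_{\le J}(z)+\theta G'\xi_J .$$
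The last term has norm $O(N\theta^J)=O(N^{-2})$.

Apply $\mathcal L_N(z)$ and take the part of degree zero. Since $b$ and $Hb$ lie in $\operatorname{Ran}E_0$, we have $b^*Z(H)y=b^*(H-z)\xi_0$. Thus
$$b^*Z(H)y=(b^*y)\tilde F(z)+O(N^{-2}),\qquad \tilde F(z)=b^*(H-z)\big[\mathcal L_N(z)h_{\le J}(z)\big]_0. \tag{8}$$
The function $\tilde F$ is holomorphic on $\mathcal O$ and is $O(\sqrt N)$ on compact subsets.

Define $F_N(z^2)=\frac12(\tilde F(z)+\tilde F(-z))$. If $\lambda_k=0$, apply (8) to $y=e_k$. If $\lambda_k>0$, apply it to $y_\pm=\frac12(e_k\pm He_k/\sqrt{\lambda_k})$ and add the results. These vectors have eigenvalues $\pm\sqrt{\lambda_k}$, sum to $e_k$, and satisfy $b^*y_\pm=\beta_k/2$. ∎

### 5.3 A measure that almost annihilates holomorphic functions

**Lemma 5.** Fix $\delta>0$ and $a_0\in(0,1)$, and put $\omega=(1/\pi+\delta)\log N$. There are constants $C,\delta'>0$ and a compact set $\mathcal D\subset\mathbb D$ with the following property. For every $a\in[\omega^{-2},a_0]$ there is a real signed measure $m$, supported on $O(\log N)$ points of $\mathcal D\cap(\{0\}\cup[a,1))$, such that:

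1. $m$ has total mass $0$ and total variation $\|m\|\le1$;
2. $|m(\{0\})|\ge C^{-1}e^{-\omega\zeta_a}$;
3. $|\int F\,dm|\le CN^{-1/2-\delta'}\max_{\mathcal D}|F|$ for every $F$ holomorphic near $\mathcal D$.

*Proof.* Choose $\beta\in(\zeta_{a_0},\pi/2)$ and $\delta'>0$ with $(1/\pi+\delta)\beta\ge\frac12+2\delta'$. Put $n=\lfloor\delta'\log N\rfloor$. Fix $T$ so large that $(4e^{-T})^n\le N^{-1/2-\delta'}$ for large $N$. Let $\mathcal D$ be the set of values $u_a(\zeta)$ with $0\le a\le a_0$, $|\operatorname{Re}\zeta|\le T+1$ and $|\operatorname{Im}\zeta|\le\beta$.

Choose $T_N\in[T,T+1]$ with $|\sin\omega T_N|=1$. Write $u=u_a(\zeta)$, and consider
$$\frac1{2\pi i}\oint F(u)\,\frac{\sqrt a\,(1-u)^n}{u\sin\omega\zeta}\,d\zeta \tag{9}$$
around the rectangle $|\operatorname{Re}\zeta|\le T_N$, $|\operatorname{Im}\zeta|\le\beta$.

By compactness, $|u|$ is bounded below on this contour, uniformly in $a$ and $N$. On the horizontal sides, $|1-u|^n\le N^{\delta'}$ and $|\sin\omega\zeta|\ge\sinh\omega\beta$. On the vertical sides, $|\sin\omega\zeta|\ge1$, and (5) gives
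$$|1-u|\le|\cosh(\zeta/2)|^{-2}\le4e^{-T}.$$
So (9) is $O(N^{-1/2-\delta'})\max_{\mathcal D}|F|$.

By the residue theorem, (9) equals $\int F\,dm_0$ for a real measure $m_0$. Since $u_a'(i\zeta_a)=i\sqrt a/(1-a)$, the two poles $\pm i\zeta_a$ give
$$m_0(\{0\})=-\frac{2(1-a)}{\sinh\omega\zeta_a}.$$
This is bounded because $\omega\sqrt a\ge1$.

The remaining poles are the $O(\log N)$ points $\zeta=j\pi/\omega$ in the rectangle. Each contributes the mass $(-1)^j\sqrt a(1-u)^n/(\omega u)$ at the point $u\in[a,1)$. On $[-T-1,T+1]$ we have $u\ge(a+\zeta^2)/C$. So these masses have total variation at most
$$\frac{C\sqrt a}\omega\sum_{j\in\mathbb Z}\frac1{a+(j\pi/\omega)^2}\le C\Big(\frac1{\omega\sqrt a}+1\Big)\le 2C .$$

Taking $F=1$ shows that $m_0$ has total mass $O(N^{-1/2-\delta'})$. Subtract this mass from the atom at $a$, and divide by a sufficiently large constant. ∎

### 5.4 Completion of Theorems 1 and 2

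Let $g:\mathbb D\to\Omega$ be holomorphic, with $g(0)=0$, and suppose it maps $[0,1)$ strictly increasingly into $[0,L)$. Take $m$ from Lemma 5, with $a=a_N$. For $0\le t\le1$ define the probability measure
$$\mu_t=\big(1-\tfrac12\|m\|\big)\delta_L+g_*\big(\tfrac12|m|+\tfrac t4m\big)=\sum_k\beta_k(t)^2\delta_{\lambda_k},\qquad\beta_k(t)>0 .$$
It has $O(\log N)$ atoms, and $|\beta_k'|\le1$. The mass at $L$ is constant and at least $1/2$.

Choose a matrix $B$ such that the nonzero eigenvalues of $BB^*$ consist of $\lfloor\kappa N\rfloor$ equally spaced quantiles of $\nu$, together with the nonzero $\lambda_k$. This is possible because $\kappa<\min(c,1)$, and it gives $d_{BL}(\nu_B,\nu)=O(\log N/N)$. Let $e_k$ be orthonormal eigenvectors for the $\lambda_k$, including $\lambda_k=0$, and put $b_t=\sum_k\beta_k(t)e_k$.

Define unitaries $Q_t$ by choosing $Q_0$ with $Q_0b=b_0$ and solving
$$\dot Q_t=(\dot b_tb_t^*-b_t\dot b_t^*)Q_t.$$
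Then $Q_tb=b_t$. Put $B_t=Q_t^*B$. The spectral measure of $B_tB_t^*$ at $b$ is $\mu_t$, so
$$\Delta_N:=|\eta(B_1)-\eta(B_0)|=\tfrac14|m(\{0\})|\ge C^{-1}e^{-\omega\zeta_a}.$$

**Claim.** For every sequence of invariant tests, $\mathbb E_{B_1}\varphi-\mathbb E_{B_0}\varphi\to0$.

Let $H_t$ be the Hermitian block matrix of $B_t$. By the mean value theorem, the difference equals $\frac d{dt}\Phi(H_t)$ at some $t=t_N$. Put $f=\sum_k\beta_k'(t)Q_t^*e_k$. Then $\dot H_t=-[fb^*-bf^*,H_t]$. Since $\varphi$ is real, $P(H_t)$ is Hermitian and $Z(H_t)$ is skew-Hermitian. Hence
$$\frac d{dt}\Phi(H_t)=-2\operatorname{Re}\,b^*Z(H_t)f .$$
Apply Proposition 4 to the sequence $B_{t_N}$, with $\mathcal C=g(\mathcal D)$. The atom at $L$ does not contribute to $f$. The derivative therefore equals
$$-2\operatorname{Re}\sum_k\beta_k'\beta_kF_N(\lambda_k)+o(1)=-\tfrac14\operatorname{Re}\int F_N\circ g\,dm+o(1).$$
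By Lemma 5, the integral is $O(N^{-\delta'})$. This proves the claim.

Now let $\hat\eta$ be any estimator. Take the indicator that $\hat\eta$ is closer to $\eta(B_1)$ than to $\eta(B_0)$, and average it over the compact group of pairs $(Q_1,Q_2)$ from §5.2. This gives an invariant test $\varphi$. The group preserves $\eta$ and the law of $W$. So on any unitarily invariant class containing $B$, the maximal risk of $\hat\eta$ is at least
$$\tfrac14\Delta_N\big(\mathbb E_{B_0}\varphi+1-\mathbb E_{B_1}\varphi\big).$$
By the claim, for such classes and large $N$,
$$R_N\ge C^{-1}\exp\Big(-\Big(\frac2\pi+2\delta\Big)\arctan\sqrt{a_N}\,\log N\Big). \tag{10}$$

**Theorem 2 for $\gamma<x_0$.** Take $g=\psi^{-1}$ and $a_N=a_0=\psi(\gamma)$. The nonzero $\lambda_k$ lie in $[\gamma,L]$ because $x_0\le L$. Thus $B\in\mathcal B_N^\nu$ for large $N$. Since $\delta>0$ is arbitrary, (10) gives $R_N\ge N^{-\alpha-o(1)}$, matching §4.4. ∎

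**Necessity in Theorem 1(b).** Suppose that $\gamma_N\log^2N$ is bounded along a subsequence. Take $\nu=0$, $\ell=\min(L,\tau)$, $g(u)=\ell u$, $a_0=1/2$ and $a_N=\max(\gamma_N/\ell,\omega^{-2})$. Along the subsequence, $B\in\mathcal B_N(\gamma_N,L)$ and $\sqrt{a_N}\log N$ is bounded. By (10), the minimax risk stays bounded away from zero there. ∎
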